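\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{yoc}{Yoccoz Inequality}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\h}{\mathcal H}
\newcommand{\CubM}{\mathcal C^{\#}}
\newcommand{\rt}{\operatorname{root}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Intertwining without surgery]{Products of Mandelbrot Sets in the Cubic
Connectedness Locus: Intertwining without Surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Douady and Hubbard accounted for the small copies of the Mandelbrot set by
showing that renormalization is a branched covering and computing its degree
\cite{DH}. Among cubic polynomials one finds products of two Mandelbrot sets.
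Epstein and Yampolsky \cite{EY} constructed these along different lines. A
quasiconformal surgery, called {\it intertwining}, joins two quadratic maps at a
fixed point to make a cubic, and a pullback argument shows that the outcome is
unique. This surgery was also studied by Ha\"{\i}ssinsky \cite{Ha}.

We give a shorter proof of the main theorem of \cite{EY}, in which no surgery is
performed and no conjugacy is built. The cubics in question have two quadratic
renormalizations. We show that the map assigning this pair to a cubic is proper
and has positive local degrees, so that its preimages may be counted at a single
parameter. A preimage of the pair $(z^2,z^2)$ is a postcritically finite cubic
whose Hubbard tree is a prescribed star, and there is exactly one such cubic.
Surjectivity, injectivity and continuity of the inverse all follow from this
count.

The closest earlier argument is that of Inou and Kiwi \cite{IK}, who used the
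local theory of \cite{DH} to find products of Mandelbrot sets in the
{\it primitive} case, where the small Julia sets are disjoint. In our case they
touch. The two arguments are compared in \S\ref{history}.

\section{Preliminaries}
\label{preliminaries}

We list here the results to be quoted. They all predate \cite{EY}, and a reader
who knows the subject can begin with \S\ref{outline}.

\subsection{Polynomial dynamics}
{\bf External rays, stability of landing, Yoccoz Inequality, non-repelling
cycles}

Our terminology is that of \cite{Mi1}. Let $P$ be a polynomial of degree
$d\ge2$ whose filled Julia set $K(P)$ is connected. External rays are given
angles by conjugating $P$ to a monic polynomial, which can be done continuously
for nearby maps. A {\it closed ray} is a ray together with its landing point.

\begin{thm}[{\cite[\S18]{Mi1}}]
\label{landing}
A ray fixed by $P^{\circ n}$ lands at a fixed point of $P^{\circ n}$ which is
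repelling or has multiplier $1$. At a repelling or parabolic periodic point
there land finitely many rays, at least one, and all are periodic.
\end{thm}

\begin{lem}[{\cite[Appendix B]{GM}}]
\label{stable}
Suppose that a periodic ray of $P_0$ lands at a repelling point. For $P$ near
$P_0$, the ray with the same angle lands at the continuation of that point, and
the closed ray depends continuously on $P$ as a parametrized arc in the sphere.
\end{lem}

The continuity passes to preimage rays along which the inverse branch is
unramified. The rays landing at a fixed point are permuted as by a rotation. Its
angle $r/s\in\mathbb Q/\mathbb Z$, written in lowest terms, is their
{\it combinatorial rotation number}.

\begin{yoc}[\cite{Hu}]
If a repelling fixed point has multiplier $\mu$ and combinatorial rotation number
$r/s$, then some value of $\log\mu$ satisfies
\begin{equation}
\label{yoccoz}
|\log\mu-2\pi i r/s|^2\le\frac{2\log d}{s}\,\log|\mu|.
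\end{equation}
In particular $|\log\mu-2\pi i r/s|\le(2\log d)/s$.
\end{yoc}

\begin{thm}[Fatou, Douady; \cite{Mi1,Do}]
\label{count}
The immediate basin of a parabolic cycle contains a critical point, and hence a
critical value. A polynomial of degree $d$ has at most $d-1$ non-repelling cycles
in $\C$.
\end{thm}

\subsection{Polynomial-like maps}
{\bf Hybrid invariants, straightening in families}

We refer to \cite{DH} for quadratic-like maps and hybrid equivalence. Every
quadratic-like map is hybrid equivalent to some $f_b(z)=z^2+b$. Its Julia set is
connected exactly when $b$ lies in the Mandelbrot set $\M$, and then $b$ is
unique.

\begin{rem}
\label{invariants}
Consider a quadratic-like restriction of a polynomial, both having connected
Julia set. A hybrid equivalence with $f_b$ preserves the multipliers of
non-repelling fixed points. It takes repelling fixed points to repelling ones
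with the same combinatorial rotation number.
\end{rem}

These facts are standard; for indifferent multipliers see \cite{Na}. For rotation
numbers, note that a cycle of rays landing at a fixed point is carried to a cycle
of disjoint curves outside $K(f_b)$. By Lindel\"of's theorem each curve determines
a ray of $f_b$ with the same landing point. Curves determining the same ray have
a linear order which the dynamics preserves, so cannot be permuted nontrivially.
The curves therefore correspond bijectively, and in cyclic order, to a cycle of
rays.

The following is the local theory of Douady and Hubbard
\cite[Chapters II and IV]{DH}; see also \cite[\S9]{IK} and
\cite[Theorem 2.9]{Ga}. Part (ii) is their Theorem~4, on
{\it topological holomorphy}.

\begin{thm}
\label{families}
Let $\{g_\lambda\}$ be an analytic family of quadratic-like maps over a ball
$N\subset\C^k$. There is a continuous function $\chi:N\to\C$ such that
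$g_\lambda$ is hybrid equivalent to $f_{\chi(\lambda)}$, and for every $b\in\M$:
\begin{enumerate}
\item[(i)] $\chi^{-1}(b)$ is a complex analytic subset of $N$;
\item[(ii)] if $L$ is a complex line and $\lambda$ is an isolated point of
$L\cap\chi^{-1}(b)$, then $\chi-b$ has positive winding number along small
circles about $\lambda$ in $L$.
\end{enumerate}
\end{thm}

\subsection{Quadratic polynomials}
{\bf Limbs, small copies}

Let $H_0$ be the main hyperbolic component of $\M$, and put
$$\M^*=\M\setminus\{1/4\}.$$
The set $\M$ consists of $\overline{H}_0$ and connected limbs attached to it at
points other than $1/4$ \cite{Hu,Mi2}, so $\M^*$ is connected. The interior of
$\M$ is dense in $\M$, since centers of hyperbolic components accumulate at every
boundary point \cite{Or}. If $f_b$ has a fixed point of multiplier $\lambda$, then
$b=\lambda/2-\lambda^2/4$.

Let $H_{p/q}$ be the hyperbolic component attached to $H_0$ at the point
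$\rt_{p/q}$ of internal angle $p/q$, and let $\M_{p/q}$ be the small copy of $\M$
which it generates. There is a canonical homeomorphism
$\kappa:\M_{p/q}\to\M$ taking $\rt_{p/q}$ to $1/4$ and $H_{p/q}$ onto $H_0$
\cite{DH,Mi2}. For $p/q=0/1$ we understand $\M_{p/q}=\M$, $H_{p/q}=H_0$,
$\rt_{p/q}=1/4$ and $\kappa=\operatorname{id}$.

\subsection{Cubic polynomials}
{\bf Marked critical points, disjoint type components, Hubbard trees}

As in \cite{EY}, the parameter space is the family
$$P_{A,D}(w)=A(w^3-3w)+D,\qquad (A,D)\in\C^*\times\C,$$
of cubics with critical points $\pm1$. We identify a map with its parameter, and
write $\CubM$ for the connectedness locus. If $a^2=A$, the substitution $z=aw$
turns $P_{A,D}$ into $z^3-3a^2z+aD$. The connectedness locus of monic centered
cubics is compact \cite{BH}. A hyperbolic component of $\CubM$ has {\it type}
$D_{q,q}$ if its maps have two distinct attracting cycles of period $q$.

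\begin{thm}[Milnor \cite{Mi3}]
\label{components}
The multipliers of the cycles attracting $-1$ and $+1$ map each component of type
$D_{q,q}$ homeomorphically onto $\D\times\D$.
\end{thm}

A {\it Hubbard tree} of a postcritically finite polynomial joins the points of a
finite invariant set containing the critical points. It lies in the filled Julia
set and crosses Fatou components along internal rays. It comes with vertex
dynamics, local degrees, and angles between edges; at a periodic Julia vertex the
angles record only the cyclic order. An abstract Hubbard tree is {\it expanding}
if any two adjacent Julia vertices have iterates at distance greater than one.

\begin{thm}[Douady and Hubbard, Poirier {\cite[Theorems A and B]{Po}}]
\label{trees}
An expanding abstract Hubbard tree is realized by a postcritically finite
polynomial. Any two realizations are related by an affine conjugacy matching the
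vertices. At a periodic Julia vertex exactly one ray lands between each two
consecutive edges, and these rays are mapped as the edges are.
\end{thm}

The uniqueness statement goes back to \cite[Expos\'e VI]{Or}. It is a case of
Thurston's rigidity theorem, for which see \cite[Chapter 2]{BM}.

\section{Outline of the Results}
\label{outline}

Fix $p/q\in\mathbb Q/\mathbb Z$ in lowest terms and an odd integer $m$ with
$1\le m\le 2q-1$. A map $P\in\CubM$ belongs to $C_{p/q,m}$ if it has a fixed point
$\zeta$ at which $2q$ rays land with combinatorial rotation number $p/q$, and if
$m$ of these rays are crossed on the way counterclockwise from $-1$ to $+1$.

\begin{thm}[Main Theorem; Epstein and Yampolsky]
\label{main}
There is a map
$$h_{p/q,m}:(\M_{p/q}\setminus\{\rt_{p/q}\})\times
(\M_{p/q}\setminus\{\rt_{p/q}\})\longrightarrow C_{p/q,m}$$
which is a homeomorphism onto its image, and which carries
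$H_{p/q}\times H_{p/q}$ onto a hyperbolic component of type $D_{q,q}$.
\end{thm}

The image will be the set $B\subset C_{p/q,m}$ of {\it birenormalizable} cubics.
Straightening the two renormalizations of such a cubic defines a map
$\chi=(\chi^-,\chi^+)$, and the Main Theorem is a consequence of the following.

\begin{thm}
\label{homeo}
The map $\chi:B\to\M^*\times\M^*$ is a homeomorphism.
\end{thm}

In \S\ref{renormalization} we define $\chi$, show that it is proper, and describe
it over $H_0\times H_0$. In \S\ref{degree} we show that its local degrees are
positive, and deduce both theorems.

No result proved in \cite{EY} is used. The degree count replaces the surgery with
its sector moduli and interpolations, the two pullback arguments, and the
exclusion of invariant line fields. The additional results we quote are parts (i)
and (ii) of Theorem~\ref{families}, and Theorem~\ref{trees}, which rests on
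Thurston's theorem and is applied to just one tree.

\section{Renormalization}
\label{renormalization}

\subsection{Birenormalizable cubics}

Throughout, $g$ stands for $P^{\circ q}$. The rays landing at a fixed point
$\zeta$ cut the plane into open {\it sectors}. The {\it width} of a domain bounded
by two rays is the length of the arc of angles that it contains. Near $\zeta$ the
map $P$ is injective and carries each sector $S$ to a sector $\sigma S$. The first
lemma is of a kind familiar from \cite{GM}.

\begin{lem}
\label{sectors}
Let $P$ be a cubic with connected Julia set, and suppose that $2q$ rays with
rotation number $p/q$ land at a fixed point $\zeta$. Then $\zeta$ is the only such
point, and no other ray lands there. The sectors form two cycles under $\sigma$,
and in each cycle exactly one sector $S$ contains a critical point $c$. Moreover:
\begin{enumerate}
\item[(i)] $P(c)\in\sigma S$, and $g$ maps a domain $T$ with $c\in T\subset S$
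properly onto $S$ with degree $2$;
\item[(ii)] $\partial T$ consists of $\partial S$ and two rays landing at a point
of $S$, and contains no critical point of $g$;
\item[(iii)] no ray in $T$ is fixed by $g$.
\end{enumerate}
\end{lem}

\begin{proof}
The rays landing at $\zeta$ form at least two cycles of length $q$, and the
sectors form equally many. Given a sector $S$, let $S'$ be the component of
$P^{-1}(\sigma S)$ which agrees with $S$ near $\zeta$. It misses the rays landing
at $\zeta$, so $S'\subset S$. If $S'$ contains no critical point then it maps
homeomorphically onto $\sigma S$ and is bounded by just two rays. In that case
$S'=S$, and $\sigma S$ is three times as wide as $S$. This cannot happen all along
a cycle. As there are only two critical points, there are exactly two cycles, each
with one critical sector $S$, and (i) holds with $T=S'$.

The orbit of $\partial T$ misses both critical points of $P$. So $\partial T$ is an
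unramified double cover of $\partial S$, which gives (ii). The angles of
$\overline T$ form two arcs, each expanded affinely by $g$ onto the arc of
$\overline S$ and sharing an endpoint with it. That endpoint is the only fixed
angle in the arc, which gives (iii).

For $q=1$ the point $\zeta$ is unique because there are only two fixed rays. For
$q>1$, suppose that a second such point lies in the sector $S$ of $\zeta$. All but
one of its sectors lie in $S$, and hence so does a whole cycle of them. Then $S$
contains a critical point together with its image, contrary to (i).
\end{proof}

For $P\in C_{p/q,m}$ let $T^\pm\subset S^\pm$ be these domains for the critical
point $\pm1$, and put
$$K^\pm=\{z\in K(P)\mid g^{\circ k}(z)\in\overline{T^\pm}\text{ for all }k\ge0\}.$$
We call $P$ {\it birenormalizable}, and write $P\in B$, if $\zeta$ is repelling,
$-1\in K^-$ and $+1\in K^+$. The next lemma is the usual thickening construction
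(compare \cite{Mi2,EY}).

\begin{lem}
\label{thicken}
Let $P_0\in C_{p/q,m}$ with $\zeta$ repelling. Over some ball $N$ about $P_0$
there are two analytic families of quadratic-like maps $g:U^\pm_P\to V^\pm$, with
critical points $\pm1$, having the following property. Every $P\in N\cap\CubM$
lies in $C_{p/q,m}$ with $\zeta$ repelling, and the filled Julia sets of its two
quadratic-like maps are $K^\pm$.
\end{lem}

\begin{proof}
We omit the signs and begin with $P_0$. Let $X$ be the closed disc cut from
$\overline S$ by an equipotential, and put $X'=\overline T\cap g^{-1}(X)$ and
$\gamma=X\cap\partial S$. Then $X'\subset\inte X\cup\gamma$. By
Lemma~\ref{sectors}(ii), $X'$ is a component of $g^{-1}(X)$, so $g$ maps a
neighborhood $O'$ of $X'$ properly onto a Jordan domain $O\supset X$ with
degree~$2$.

The arc $\gamma$ has two preimages in $X'$. One lies in $\inte X$. The other is
$\psi(\gamma)\subset\gamma$, where $\psi$ is a branch of $g^{-1}$ whose iterates
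shrink $\gamma$ to $\zeta$. The linearizing coordinate at $\zeta$ therefore
extends univalently to a neighborhood of $\gamma$. If $E$ is the
$\epsilon$-neighborhood of $\gamma$ in this coordinate, then $\psi(E)\Subset E$.
Thus for small $\epsilon$ the domain $\inte X\cup E\subset O$ compactly contains
its preimage in $O'$. This remains true when we fill in its holes and then shrink
it slightly to a smooth Jordan domain $V\supset K(P_0)\cap\overline S$. With
$U=O'\cap g^{-1}(V)$, the map $g:U\to V$ is quadratic-like. For $P$ near $P_0$ we
keep $V$ and let $U_P$ be the continuation of $U$.

Now let $P\in\CubM$ be near $P_0$. By Lemma~\ref{stable} the boundaries of the
sectors and of $T$ move continuously, so $P\in C_{p/q,m}$. Since $K(P)$ is upper
semicontinuous in $P$, we also have $K(P)\cap\overline T\subset U_P$. Hence $K^\pm$
lies in the filled Julia set of $g|_{U_P}$. Conversely, a point of
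$K(P)\cap\overline T$ has two preimages in that set, counted with multiplicity, so
these are all of its preimages in $U_P$. The backward orbit of $\zeta$ under
$g|_{U_P}$ thus stays in $\overline T$, and so does its closure, the Julia set. As
$\C\setminus\overline T$ has no bounded component, the filled Julia set lies in
$\overline T$. Being invariant, it lies in $K^\pm$.
\end{proof}

For $P\in B$ let $f_{\chi^\pm(P)}$ be the quadratic polynomial hybrid equivalent to
$g$ near $K^\pm$. It has a repelling fixed point corresponding to $\zeta$, so
$\chi^\pm(P)\ne1/4$. This defines $\chi:B\to\M^*\times\M^*$.

If both quadratic-like maps of Lemma~\ref{thicken} have connected Julia set, then
both critical orbits of $P$ are bounded and $P\in\CubM$. Applying
Theorem~\ref{families} to the two families, we therefore obtain a continuous
{\it local extension} $\chi_N:N\to\C^2$ with
\begin{equation}
\label{local}
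\chi_N^{-1}(\M\times\M)=B\cap N,\qquad \chi_N=\chi\ \text{ on }B\cap N.
\end{equation}
In particular $\chi$ is continuous.

\subsection{Properness}

\begin{prop}
\label{proper}
The map $\chi:B\to\M^*\times\M^*$ is proper.
\end{prop}

For $P\in B$ the map $g$ has exactly one fixed point $\alpha^\pm\ne\zeta$ in
$K^\pm$. It lies in $T^\pm$, so its cycle under $P$ visits the sectors
$\sigma^kS^\pm$, and by Lemma~\ref{sectors}(iii) no ray landing at it is fixed by
$g$. We shall follow these two cycles to the limit. This idea, and the use of the
Yoccoz Inequality in the next lemma, come from \cite{EY}. Where that paper invokes
Kiwi's separation theorem we use the Schwarz Lemma.

\begin{lem}
\label{multiplier}
Let $P_n\in B$. If the multiplier $\mu_n$ of $\alpha_n^-$ under $g_n$ tends to
$1$, then $\chi^-(P_n)\to1/4$. The same holds with the other sign.
\end{lem}

\begin{proof}
It suffices to show that the multiplier $\lambda_n$ of the corresponding fixed
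point of $f_{\chi^-(P_n)}$ tends to $1$. If $|\mu_n|\le1$ then $\lambda_n=\mu_n$ by
Remark~\ref{invariants}. We may therefore assume that all $\alpha_n^-$ are
repelling, with rotation numbers $r_n/s_n\ne0$. Inequality (\ref{yoccoz}) for
$g_n$ gives $e^{2\pi ir_n/s_n}\to1$, and so $s_n\to\infty$. The quadratic
polynomial has the same rotation number, and (\ref{yoccoz}) applied to it gives
$\lambda_n\to1$.
\end{proof}

\begin{lem}
\label{separate}
Let $P\in B$, and let $\Gamma$ be a nonempty $P$-invariant union of closed rays
landing on the cycle of $\alpha^-$. The component of $\C\setminus\Gamma$ containing
$\zeta$ contains the rays landing at $\zeta$ and the cycle of $\alpha^+$, but not
the critical value $P(-1)$. The same holds with the signs exchanged.
\end{lem}

\begin{proof}
No ray of $\Gamma$ is fixed by $g$, so at least two land at each point of the
cycle. Call a domain a {\it wake} if it is bounded by two rays of $\Gamma$ with a
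common landing point and does not contain $\zeta$. Each closed wake lies in one of
the sectors $\sigma^kS^-$. Hence the rays landing at $\zeta$, the cycle of
$\alpha^+$ and the point $P(+1)$ lie outside all closed wakes, that is, in the
component of $\zeta$.

As in \cite{Mi2}, consider a wake of least width. If it contained no critical
value, the branch of $P^{-1}$ following the cycle would map it onto a wake one
third as wide. So it contains a critical value, which must be $P(-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proper}]
Let $P_n\in B$, and suppose that $\chi(P_n)$ converges in $\M^*\times\M^*$. We must
find a subsequence converging in $B$. Put the maps in monic centered form. After
passing to a subsequence, they converge to a cubic $P$ with connected Julia set,
their marked critical values converge to $v^\pm$, the points $\alpha_n^\pm$
converge to $\alpha^\pm$, and the set $\Theta$ of angles landing at $\zeta_n$ does
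not depend on $n$. By Lemma~\ref{multiplier}, $\alpha^\pm$ are fixed points of $g$
with multiplier different from $1$. Two distinct fixed points of $g_n$ cannot
converge to such a point, so the cycles of $\alpha^-$ and $\alpha^+$ are distinct.

Suppose that $\alpha^-$ is repelling, and let $\Gamma^-$ be the union of the closed
rays landing on its cycle. By Lemma~\ref{stable}, the closed rays of $P_n$ with the
same angles land on the cycle of $\alpha_n^-$ and converge to $\Gamma^-$. Two
points off $\Gamma^-$ are thus separated by $\Gamma^-$ if and only if nearby points
are separated by these rays for large $n$. Lemma~\ref{separate} now gives the
following, and likewise its counterpart with the signs exchanged.
\begin{enumerate}
\item[$(*)$] If $\alpha^-$ is repelling, then one component $Y^-$ of
$\C\setminus\Gamma^-$ contains the rays with angles in $\Theta$ and the cycle of
$\alpha^+$, but not $v^-$.
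\end{enumerate}

We claim that the rays of $P$ with angles in $\Theta$ land at repelling points.
If not, then by Theorem~\ref{landing} some of them land on a parabolic cycle $Z$
whose multiplier under $g$ is $1$. This cycle differs from those of $\alpha^\pm$.
Its immediate basin contains a critical value, say $v^+$. If $\alpha^+$ were
repelling, then $Z$ would lie in $\overline{Y^+}\setminus\Gamma^+=Y^+$. The
immediate basin, which misses $\Gamma^+$, would also lie in $Y^+$, contradicting
$v^+\notin Y^+$. So $\alpha^+$ is not repelling. A cubic has at most two
non-repelling cycles, and hence $\alpha^-$ is repelling.

Let $F$ be the closure of the orbit of $v^+$. It is a countable compact set which
misses the cycle of $\alpha^+$. Put
$$\Omega=Y^-\setminus F.$$
This domain contains the cycle of $\alpha^+$ and no critical value, and it is a
component of the complement of the forward invariant set $\Gamma^-\cup F$.
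Therefore a component $\Omega'$ of $P^{-1}(\Omega)$ meeting the cycle lies in
$\Omega$, and $P:\Omega'\to\Omega$ is a covering. We cannot have $\Omega'=\Omega$.
Indeed, the iterates of $P$ would then be normal on $\Omega$ by Montel's theorem,
although $\Omega$ contains both periodic and escaping points. By the Schwarz Lemma,
$P$ strictly expands the hyperbolic metric of $\Omega$ at every point of the cycle.
So $\alpha^+$ is repelling after all, and this contradiction proves the claim.

By the claim and Lemma~\ref{stable}, all rays with angles in $\Theta$ land at
$\zeta=\lim\zeta_n$, which is repelling, and they are the limits of the
corresponding closed rays of $P_n$. By Lemma~\ref{sectors} the critical points of
$P$ are distinct and lie in open sectors. The convergence thus takes place in the
family $P_{A,D}$, and $P\in C_{p/q,m}$. Finally $P\in B$, since (\ref{local}) shows
that $B$ is closed in a neighborhood of $P$.
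\end{proof}

\subsection{The central component}

\begin{prop}
\label{center}
The set $\chi^{-1}(H_0\times H_0)$ is a single hyperbolic component of type
$D_{q,q}$, and $\chi$ maps it bijectively onto $H_0\times H_0$.
\end{prop}

\begin{proof}
We first show that $(0,0)$ has exactly one preimage. Let $\mathbf T$ be the star
with a fixed central vertex and $2q$ leaves $x_j$, $j\in\mathbb Z/2q$, in
counterclockwise order. Let the dynamics be $x_j\mapsto x_{j+2p}$, with local
degree $2$ at $x_0$ and $x_m$ and degree $1$ elsewhere. A leaf carries no angle
data. Since $m$ is odd, every leaf lies in a critical cycle. No edge joins two
Julia vertices, so $\mathbf T$ is an expanding abstract Hubbard tree.

By Theorem~\ref{trees}, exactly one map $P_{A,D}$ realizes $\mathbf T$ with
$x_0=-1$ and $x_m=+1$, and this map lies in $C_{p/q,m}$. The central vertex is
repelling and $g$ fixes $\pm1$, so the map lies in $\chi^{-1}(0,0)$. Conversely,
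let $\chi(P)=(0,0)$. Then $K^\pm$ is the closure of a Fatou component on which $g$
is conjugate to $z^2$, and the fixed internal ray joins $\pm1$ to $\zeta$. The
forward images of these two arcs lie one in each sector. They form a Hubbard tree
for $P$, and this tree is $\mathbf T$.

Now put $\mathcal W=\chi^{-1}(H_0\times H_0)$. Every map in $\mathcal W$ lies in a
component $\h$ of type $D_{q,q}$, and by (\ref{local}) the set $\mathcal W$ is open
in $\C^2$. On $\mathcal W$ we have
$\chi^\pm=\lambda^\pm/2-(\lambda^\pm)^2/4$, where $\lambda^\pm$ are the multipliers
of the attracting cycles. If $P_n\in\mathcal W\cap\h$ converge in $\h$, then
$\chi(P_n)$ converges in $H_0\times H_0$, so the limit lies in $\mathcal W$ by
Proposition~\ref{proper}. Thus $\mathcal W$ is a union of components of type
$D_{q,q}$. By Theorem~\ref{components}, each is mapped bijectively onto
$H_0\times H_0$. Since $(0,0)$ has one preimage, there is exactly one component.
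\end{proof}

\section{The degree of renormalization}
\label{degree}

\subsection{History}
\label{history}

In one parameter, the passage from positive local degrees to a branched covering
is due to Douady and Hubbard \cite[Chapter IV]{DH}. Epstein and Yampolsky foresaw
a proof of surjectivity without surgery, and announced one for a sequel to the
preprint version of \cite{EY}. In the primitive case, Inou and Kiwi \cite{IK}
prove injectivity separately, realize all hyperbolic parameters by combinatorial
tuning, and reach the remaining parameters by applying topological holomorphy on
analytic curves. We owe to them the use of Theorem~\ref{families} in several
parameters. Shen and Wang \cite{SW} later treated all primitive hyperbolic
combinatorics by surgery. Below we use a Brouwer degree in $\C^2$, which gives
injectivity along with surjectivity and requires only one parameter to be
realized.

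\subsection{Counting preimages}

The count depends on the following.

\begin{prop}[Positivity]
\label{positive}
The fibers of $\chi$ are finite. Every local extension $\chi_N$ has local degree
at least $1$ at each point of $B\cap N$.
\end{prop}

We postpone its proof to \S\ref{positivity}.

\begin{proof}[Proof of Theorem~\ref{homeo}]
Let $\mathcal E$ be the set of points of $\M^*\times\M^*$ having a relative
neighborhood over which $\chi$ is bijective. This set is relatively open, and it
contains $H_0\times H_0$ by Proposition~\ref{center}. We show that it is
relatively closed.

Let $b\in\M^*\times\M^*$ lie in the closure of $\mathcal E$, and let
$P_1,\dots,P_r$ be its preimages. Choose disjoint closed balls $N_i$ centered at
$P_i$, each within the domain of a local extension $\chi_i$. Let $\delta$ be the
sum of the local degrees of $\chi_i$ at $P_i$. By properness, all preimages of any
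$b'\in\M^*\times\M^*$ near $b$ lie in the interiors of the $N_i$. By (\ref{local}),
they are precisely the solutions of $\chi_i=b'$ in these balls. Since the Brouwer
degree is locally constant, there is a relative neighborhood $\mathcal V$ of $b$
such that
\begin{equation}
\label{sum}
\sum_i\ \sum_{P\in N_i\cap\chi^{-1}(b')}\deg_P\chi_i=\delta
\qquad\text{for all }b'\in\mathcal V.
\end{equation}

The interior of $\M$ is dense in $\M$, so $\mathcal V\cap\mathcal E$ contains a
nonempty open subset of $\C^2$. Over this subset the maps $\chi_i$ are injective
and have local degrees $\pm1$. For $b'$ in this subset the sum (\ref{sum}) has a
single term, which is positive, and hence $\delta=1$. Since every term in
(\ref{sum}) is at least $1$, every $b'\in\mathcal V$ has exactly one preimage.
Thus $b\in\mathcal E$.

As $\M^*\times\M^*$ is connected, it equals $\mathcal E$. So $\chi$ is a proper
continuous bijection of metric spaces, and therefore a homeomorphism.
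\end{proof}

\subsection{Positivity of the local degree}
\label{positivity}
{\bf Proof of Proposition~\ref{positive}:}

A fiber of $\chi$ is compact by Proposition~\ref{proper}. By (\ref{local}) and
Theorem~\ref{families}(i) it is analytic near each of its points. A compact
analytic subset of $\C^2$ is finite.

Fix $P\in B\cap N$ and write $\chi_N-\chi(P)=(u^-,u^+)$. We shall deform each of
these two functions to a holomorphic one, on a small ball $N'$ about $P$, without
changing its zero set. Let $u$ be either function and let $Z$ be its zero set,
which is analytic. If $u$ vanishes identically near $P$, no deformation is needed.
The point $P$ cannot be isolated in $Z$: a punctured ball in $\C^2$ is simply
connected, so all winding numbers of $u$ near $P$ would vanish, contrary to
Theorem~\ref{families}(ii).

There remains the case where $Z$ is a curve near $P$. For $N'$ small, $Z\cap N'$ is
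a union of finitely many branches $Z_j$ which meet only at $P$. Each has a reduced
equation $\varphi_j=0$ in $N'$, and $Z_j\setminus\{P\}$ is smooth and connected. A
{\it meridian} of $Z_j$ is a small circle about a point of $Z_j\setminus\{P\}$ in a
transverse complex line. All meridians of $Z_j$ are homologous in $N'\setminus Z$.
Together the meridians generate $H_1(N'\setminus Z)$, since any loop bounds a disc
in $N'$ which avoids $P$ and is transverse to $Z$.

By Theorem~\ref{families}(ii), $u$ has winding number $k_j\ge1$ along the meridians
of $Z_j$. The holomorphic function $\varphi=\prod_j\varphi_j^{k_j}$ has the same
zero set and the same winding numbers. Hence $u=\varphi e^{\ell}$ for some
continuous function $\ell$ on $N'\setminus Z$. For $0\le t\le1$ put
$$u_t=\varphi e^{t\ell}\ \text{ on }N'\setminus Z,\qquad u_t=0\ \text{ on }Z.$$
Since $|u_t|=|\varphi|^{1-t}|u|^t\le\max(|\varphi|,|u|)$, this is a continuous
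homotopy from $\varphi$ to $u$ with constant zero set.

Doing this for both functions, we join $(u^-,u^+)$ to a holomorphic map through
maps which all have $P$ as their only zero in a fixed small ball. The local degree
at $P$ is unchanged, and the local degree of a holomorphic map at an isolated zero
is positive. \qed

\subsection{Conclusions}

Set
$$h_{p/q,m}(c,\tilde c)=\chi^{-1}(\kappa(c),\kappa(\tilde c)).$$
By Theorem~\ref{homeo} this is a homeomorphism of
$(\M_{p/q}\setminus\{\rt_{p/q}\})^2$ onto $B\subset C_{p/q,m}$. By
Proposition~\ref{center} it carries $H_{p/q}\times H_{p/q}$ onto a component of
type $D_{q,q}$. This proves Theorem~\ref{main}. \qed

\medskip
The embedding of \cite{EY} is characterized there by the same formula, so the two
embeddings coincide. In particular, $h_{p/q,m}(c,\tilde c)$ is the cubic that
results from intertwining $f_c$ with $f_{\tilde c}$.

\begin{thebibliography}{Mi3}

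\bibitem[BM]{BM} M. Bonk and D. Meyer, {\it Expanding Thurston maps}, Math.
Surveys Monogr. 225, Amer. Math. Soc., 2017.

\bibitem[BH]{BH} B. Branner and J. H. Hubbard, {\it The iteration of cubic
polynomials, Part I}, Acta Math. 160 (1988), 143--206.

\bibitem[Do]{Do} A. Douady, {\it Syst\`emes dynamiques holomorphes}, Ast\'erisque
105--106 (1983), 39--63.

\bibitem[DH1]{Or} A. Douady and J. H. Hubbard, {\it \'Etude dynamique des
polyn\^omes complexes}, Publ. Math. Orsay, 1984--85.

\bibitem[DH2]{DH} A. Douady and J. H. Hubbard, {\it On the dynamics of
polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) 18 (1985), 287--343.

\bibitem[EY]{EY} A. Epstein and M. Yampolsky, {\it Geography of the cubic
connectedness locus: intertwining surgery}, Ann. Sci. \'Ecole Norm. Sup. (4) 32
(1999), 151--185. We refer to the preprint version, arXiv:math/9608213.

\bibitem[Ga]{Ga} T. Gauthier, {\it Higher bifurcation currents, neutral cycles and
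the Mandelbrot set}, arXiv:1304.0862.

\bibitem[GM]{GM} L. Goldberg and J. Milnor, {\it Fixed points of polynomial maps,
Part II}, Ann. Sci. \'Ecole Norm. Sup. (4) 26 (1993), 51--98.

\bibitem[Ha]{Ha} P. Ha\"{\i}ssinsky, {\it Chirurgie crois\'ee}, Bull. Soc. Math.
France 128 (2000), 599--654.

\bibitem[Hu]{Hu} J. H. Hubbard, {\it Local connectivity of Julia sets and
bifurcation loci: three theorems of J.-C. Yoccoz}, in Topological Methods in
Modern Mathematics, Publish or Perish, 1993, 467--511.

\bibitem[IK]{IK} H. Inou and J. Kiwi, {\it Combinatorics and topology of
straightening maps I: compactness and bijectivity}, Adv. Math. 231 (2012),
2666--2733; arXiv:0809.1262.

\bibitem[Mi1]{Mi1} J. Milnor, {\it Dynamics in one complex variable}, third
edition, Princeton Univ. Press, 2006.

\bibitem[Mi2]{Mi2} J. Milnor, {\it Periodic orbits, external rays and the
Mandelbrot set}, Ast\'erisque 261 (2000), 277--333.

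\bibitem[Mi3]{Mi3} J. Milnor, {\it Hyperbolic components}, with an appendix by
A. Poirier, Contemp. Math. 573 (2012), 183--232; arXiv:1205.2668.

\bibitem[Na]{Na} V. A. Naishul', {\it Topological invariants of analytic and
area-preserving mappings and their application to analytic differential equations
in $\C^2$ and $\C P^2$}, Trans. Moscow Math. Soc. 42 (1983), 239--250.

\bibitem[Po]{Po} A. Poirier, {\it Hubbard trees}, Fund. Math. 208 (2010),
193--248. Theorems are lettered as in the preprint arXiv:math/9307235.

\bibitem[SW]{SW} W. Shen and Y. Wang, {\it Primitive tuning via quasiconformal
surgery}, arXiv:2010.05199.

\end{thebibliography}
\end{document}
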